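\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Critical gradient for spin superflow at the edge of a spinor Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the critical magnetic field gradient for spin superflow in a trapped easy-plane antiferromagnetic condensate, using nonlinear one-dimensional Thomas-Fermi hydrodynamics. After a gradient $B_q$ is switched on, the flow at the edge is self-similar and depends only on $b=\mu_BB_q/(m\omega_s^2R)$, where $\omega_s$ is the spin-dipole frequency and $R$ is the radius. We prove that a shock-free flow exists for $b\le1/2$ and that none exists for $b\ge2/3$. The counterflow in such a flow stays below three quarters of the local threshold for modulation instability, so wave breaking limits it first. At a second critical point, between $b=3/4$ and $b=1$, the flow ahead of the spin sound front reaches that threshold. For the sodium experiment of Kim, Seo, and Shin, the two windows are 0.49--0.66 and 0.74--0.98~mG/cm with no adjustable parameter. The measured critical gradient is about 0.9~mG/cm.
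\end{abstract}

\maketitle

The stability of a superflow is usually judged by comparing its velocity with a threshold set by the excitation spectrum~\cite{Landau}, and the same reasoning is applied to currents of spin~\cite{Sonin10}. In a trapped gas, however, the controlled quantity is a force. The velocity and the threshold both vary in space, and the threshold vanishes at the edge of the cloud. It is then unclear which force is critical, or whether a smooth flow survives long enough to reach the threshold at all.

A uniform counterflow of two spin components is modulationally unstable above the relative velocity $v_{c1}=2\sqrt{c_2n/m}$, where $c_2$ is the spin interaction coefficient, $n$ the density, and $m$ the atomic mass~\cite{Law01,Abad15}. The instability produces dark-bright solitons~\cite{Hamner11}. Linear thresholds are also known for steady spin-1 currents~\cite{Fujimoto12,Zhu15,Sonin19} and for surface modes of trapped mixtures~\cite{Surface08}. Weak spin-dipole oscillations are undamped~\cite{Bienaime16}, but Kim, Seo, and Shin found that damping sets in at a critical field gradient, with the first solitons born at the tip of the region where the components overlap~\cite{Kim17}. They interpreted this by comparing a measured local velocity with $v_{c1}$. Nonlinear spin waves and their dispersive shocks have been analyzed for uniform, undriven mixtures~\cite{Qu16,Congy16,Ivanov17}, and self-similar solutions describe free expansion~\cite{Expansion17}. To our knowledge, the critical gradient itself has not been derived.

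In this paper, we treat the driven nonlinear flow at the edge of the condensate. We enclose two critical gradients between explicit bounds, one for wave breaking and one for modulation instability. We also show that the local criterion is not what ends the smooth flow. The main tool is a third-order equation from which the force drops out and whose right-hand side factorizes. All estimates are analytic.

Let $n_{1,2}$ and $v_{1,2}$ be the densities and velocities of the $m_z=\pm1$ components, initially equal in density and at rest. From $t=0$ they feel forces $\pm f$ along $x$, with $f=\mu_BB_q/2$. We take the flow to be one-dimensional and omit the quantum pressure. We also take the $m_z=0$ state to be empty, as it is at early times because transverse magnons are gapped. When $c_2$ is much smaller than the density interaction coefficient $c_0$, the total density $n=n_1+n_2$ is frozen and the mass current vanishes~\cite{Qu16,Congy16}. With $D_j=\partial_t+v_j\partial_x$,
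\begin{equation}
\partial_tn_j+\partial_x(n_jv_j)=0,\qquad n_1v_1+n_2v_2=0,\qquad
D_1v_1-D_2v_2+\frac{2c_2}{m}\partial_x(n_1-n_2)=\frac{2f}{m}.
\label{hydro}
\end{equation}
We measure $x$ from the edge that component 1 leaves. In a harmonic trap of frequency $\omega_x$, $c_2n/m=\omega_s^2(Rx-x^2/2)$, where $\omega_s=\omega_x\sqrt{c_2/c_0}$ is the spin-dipole frequency~\cite{Bienaime16}.

Near the edge, $c_2n/m=\Gamma x$ with $\Gamma=\omega_s^2R$. The problem then has no length scale, so any solution that is uniquely determined by its initial data is self-similar. We write
\[
z=\frac{2x}{\Gamma t^2},\qquad v_j=\Gamma t\,u_j(z),\qquad \frac{c_2n_j}{m}=\frac{\Gamma^2t^2}{2}\rho_j(z),\qquad b=\frac{2f}{m\Gamma},
\]
and set $s_j=z-u_j$, $a_j=2u_j'$, and $w=u_1-u_2=s_2-s_1$. Equation~(\ref{hydro}) becomes
\begin{equation}
\rho_1+\rho_2=z,\qquad \rho_1u_1+\rho_2u_2=0,\qquad (\rho_js_j)'=2\rho_j,\qquad
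w+s_2a_2-s_1a_1+2(\rho_1'-\rho_2')=b.
\label{sim}
\end{equation}
The polarization is $P=(\rho_2-\rho_1)/z$, and the relative velocity in units of the local $v_{c1}$ is $M=w/\sqrt{2z}$. The initial condition is $P,M\to0$ as $z\to\infty$. We call the direction of decreasing $z$ \emph{downstream}.

A \emph{laminar flow} is a continuous solution of Eq.~(\ref{sim}) on $z>z_b\ge0$, with $\rho_j>0$ and bounded slopes $\rho_j'$ and $u_j'$, that ends at a free boundary $\rho_1(z_b)=s_1(z_b)=0$. Beyond this boundary, component 2 is alone and at rest. The \emph{precursor} is the part of the flow that no spin sound from the edge has reached; it is defined precisely below. Our results are as follows.

(i) A laminar flow exists for $0<b\le1/2$. None exists for $b\ge2/3$.

(ii) Every laminar flow without reversal of the counterflow ($w>0$), including those constructed for (i), has $M<3/4$ everywhere.

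(iii) The precursor stays below the instability threshold $M=1$ for $b\le3/4$. It reaches the threshold for $b\ge1$.

To prove them, we introduce
\[
k_j=\frac{s_j}{\rho_j},\quad A=k_1+k_2,\quad \delta=\frac{k_2-k_1}{A},\quad \eta=1-\frac{k_1k_2}{A},\quad g=a_2-a_1=-2w',
\]
\[
\Phi=k_1s_1+k_2s_2-2,\qquad \Sigma=1+a_1+a_2,\qquad D=A^2\rho_1\rho_2 .
\]
The two algebraic constraints give $u_1=w\rho_2/z$ and $u_2=-w\rho_1/z$. Hence
\begin{equation}
\eta=\frac{w^2}{Az^2},\qquad P+\delta=\frac{2w}{Az},\qquad \frac{A}{4}(1-P^2)=1-\frac{Pw}{z},\qquad \Phi=2(M^2-1)+\frac{D}{z}.
\label{alg}
\end{equation}
The spin sound velocities are $2PM\pm\sqrt{(1-P^2)(1-M^2)}$ in units of $\sqrt{c_2n/m}$~\cite{Congy16}. A line of constant $z$ moves at one of them exactly when $\Phi=0$, and we call such a point \emph{sonic}. Thus $\Phi$ plays the role of the composite Froude number of two-layer hydraulics~\cite{Armi86}.

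The continuity equations read $k_j\rho_j'=1+a_j/2$, or equivalently $k_j'=-a_j/\rho_j$. Using $\rho_1'+\rho_2'=1$ and then the force balance, we obtain
\begin{gather}
a_{1,2}=-2\eta\mp\tfrac12(1\mp\delta)g,\qquad \Sigma=1-4\eta+\delta g,\label{slopes}\\
\rho_1'=\frac{k_2-g/2}{A},\qquad \Phi g=AG,\qquad G\equiv b-(1-2\eta)w-2\delta.\label{ode}
\end{gather}
Where $\Phi\ne0$, this is a regular system for $(\rho_1,w)$. Differentiating the continuity equations gives $a_j'=2k_j\rho_j''-2a_j\rho_j'/\rho_j$, so that $(s_ja_j)'=2k_js_j\rho_j''-a_j-\frac32a_j^2$. The derivative of the force balance therefore factorizes:
\begin{equation}
\Phi\rho_1''=-\tfrac34\,g\,\Sigma.
\label{key}
\end{equation}
Together with $\Phi'=\sum_jk_j(1-\frac32a_j)$, this gives
\begin{gather}
g'=\frac{3A\Sigma}{2\Phi}\,g+r,\qquad r=\frac{2a_1\rho_1'}{\rho_1}-\frac{2a_2\rho_2'}{\rho_2},\qquad r|_{g=0}=-\frac{4w^3}{Dz^2},\label{gp}\\
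\Phi'=A\left(1+3\eta-\tfrac32\delta g\right),\qquad (\Phi g)'=A\left(\tfrac52-3\eta\right)g+\Phi r.\label{node}
\end{gather}
From $k_j'=-a_j/\rho_j$ we also have $D\eta'=k_2s_2a_1+k_1s_1a_2$ and $D\delta'=2(s_2a_1-s_1a_2)$. Inserting Eq.~(\ref{slopes}),
\begin{equation}
-D\eta'=2\eta(\Phi+2)+(1-\eta)wg,\qquad
\delta'=\Omega\Big[\eta'+2(1-\eta)\frac{w'}{w}\Big],\qquad \Omega\equiv\frac{2w}{\Phi+2}.
\label{mono}
\end{equation}

When $s_1,s_2,w>0$, we have $0<\eta<1$ and $|\delta|<1$. Equation~(\ref{mono}) then shows that \emph{$w$, $\eta$, and $\delta$ do not decrease downstream wherever $g\ge0$}. Set $\tau=\sqrt{\eta/(1-\eta)}$. The relations $A(1-\delta^2)=4(1-\eta)$, $z=w/\sqrt{A\eta}$, and $\Phi+2=A[(1-\eta)z+\delta w]$ give
\begin{equation}
\Omega=\frac{\tau(1+\tau^2)(1-\delta^2)}{\sqrt{1-\delta^2}+2\tau\delta},\qquad P=\tau\sqrt{1-\delta^2}-\delta,\qquad M^2=w\sqrt{\frac{\eta(1-\eta)}{1-\delta^2}}.
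\label{Omega}
\end{equation}
In a laminar flow $s_1$ and $s_2$ are positive, because $\rho_js_j$ increases with $z$ from a nonnegative value at $z_b$.

Four rules control the sign of $g$ where $w>0$. The last three assume bounded slopes and $s_j>0$. Below, $c$ and $C$ denote positive constants, and statements about slopes hold almost everywhere.

(R1) \emph{Away from sonic points, $g$ can cross zero downstream only from negative to positive.} Indeed, $g'<0$ at $g=0$ by Eq.~(\ref{gp}).

(R2) \emph{If $\delta>0$ and $\eta>1/4$ at a sonic point, then $g\ge0$ just downstream of it.} Suppose that $g<0$ on a set of positive measure close to the point. On this set $\Phi'>0$, whereas $\Phi'=0$ almost everywhere on $\{\Phi=0\}$. The set therefore contains a nonsonic point $z_1$. Let $z_2$ be the next sonic point upstream. By (R1), $g<0$ on $(z_1,z_2)$, so $\Phi'>0$ and $\Phi<0$ there. So far we have used only $\delta>0$. If also $\eta>1/4$, then $\Sigma\le-c$. Since $r\le C|g|$ and $|\Phi|\le C(z_2-z)$, Eq.~(\ref{gp}) gives $|g|'\ge[c/(z_2-z)-C]|g|$. This makes $g$ unbounded, a contradiction.

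(R3) \emph{An interval with $\Phi<0$ can end downstream at a sonic point $z_3$ only if $\eta\ge5/6$ and $\delta>0$ at $z_3$, with $g>0$ next to it.} By (R1), $g$ has a single sign near $z_3$. Integrating the first of Eqs.~(\ref{node}) from $z_3$ gives $\int|g|\,dz\ge c(z-z_3)$. If $\eta<5/6$, the second then gives $\Phi g$ the sign of $g$, which contradicts $\Phi<0$. Next, $k_2\ge z/\rho_2>1$, so $\delta\le0$ would imply $\eta<1/2$. Hence $\delta>0$, and the first integral requires $g>0$. The proof also allows $w(z_3)=0$.

(R4) \emph{The inequality $g\ge0$ cannot hold all the way to the free boundary.} Otherwise $a_1\le-2\eta\le-c$ near $z_b$. Then $(\ln k_1)'=-a_1/s_1\ge c/(z-z_b)$, so $k_1\to0$. But $s_1'=1-a_1/2\ge1$ and $\rho_1'\le C$ imply $k_1\ge1/C$.

We now examine the precursor. With $\sigma=(2z)^{-1/2}$, $J=(1-P^2)M$, and $K=P(1-M^2)$, Eq.~(\ref{sim}) reads
\[
\frac{d}{d\sigma}(P+\sigma J)=4J,\qquad \frac{d}{d\sigma}(M+\sigma K)=b+3K .
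\]
This system is regular at $\sigma=0$. It has a unique solution with $P=M=0$ there, namely $P=b\sigma^2+O(\sigma^6)$ and $M=b\sigma+\frac25b^3\sigma^5+O(\sigma^7)$. Thus $w\to b$, $k_j\to2$, $\eta,\delta\to0$, and $g\simeq2b^3/(5z^3)>0$ at large $z$. The precursor is this solution on the maximal interval $(z_*,\infty)$ where $\rho_j>0$, $\Phi>0$, and $M<1$. On it, $A>0$ by Eq.~(\ref{alg}) and $g>0$ by (R1). Consequently
\begin{equation}
w>b,\qquad w>\Omega,\qquad G>0,
\label{pre}
\end{equation}
and $M$ increases downstream.

\emph{If $\sup M<1$, the precursor ends at a front where $\Phi=G=0$, and its slopes are bounded.} To see this, note that $z\ge w^2/2\ge b^2/2$, so $z_*>0$ and $w$ has a finite limit. Since $s_2>z$, the quantity $\rho_2s_2/z^2$ increases downstream and has a positive limit. It is a quadratic polynomial in $\rho_2$, so $\rho_2$ also has a positive limit. If $\rho_1\to0$, then $\rho_1s_1\to0$, and so $s_1>0$ throughout. In that case $a_1<0$ and $0<k_1<2$, which gives $D\to0$ and $\Phi\to2(M^2-1)<0$. This is impossible, so $\rho_1(z_*)>0$, and maximality gives $\Phi(z_*)=0$. Moreover $\delta(z_*)>0$, because $\delta$ increases downstream while $s_1>0$ and is at least 1 once $s_1\le0$. For large $g$ we then have $\Sigma\ge cg$ and $|r|\le Cg^2$. By Eq.~(\ref{gp}), a large $g$ decreases downstream near $z_*$. Hence $g$ is bounded and $G(z_*)=0$.

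Now let $b\le3/4$, and consider the part of the precursor with $\eta\le1/2$. Equation~(\ref{pre}) gives $0<\delta\le b\eta$ and $1-2\eta\le b/w$. From Eq.~(\ref{Omega}), $\Omega\ge\tau$ whenever $\eta\ge\delta+\frac12\delta^2(1+\eta)$; here we used $\sqrt{1-\delta^2}\le1-\delta^2/2$ and $2\sqrt{\eta(1-\eta)}\le1$. The condition holds because $\delta\le3\eta/4$. It follows that
\[
2(1-\eta)\Omega\ge\sqrt{1-(1-2\eta)^2}\ge y\equiv\sqrt{1-b^2/w^2}.
\]
We integrate Eq.~(\ref{mono}) from infinity, using $dw/w\ge y\,dy$, and find
\begin{equation}
I+\frac{y^3}{3}\le\delta\le\frac{b-(1-2\eta)w}{2},\qquad
I=\int_0^\eta\tau\,d\eta=\arctan\tau-\frac{\tau}{1+\tau^2}.
\label{sandwich}
\end{equation}

At $\eta=1/2$ we would have $w\ge\Omega\ge1$ and $y^2\ge7/16$. The left side of Eq.~(\ref{sandwich}) would exceed $0.285+0.096>3/8$, while the right side is $b/2\le3/8$. Thus $\eta<1/2$ throughout. Since $I\ge\frac23\eta^{3/2}$, we also have $y^3/3\le\frac34\eta-\frac23\eta^{3/2}\le9/64$. Hence $w\le3/\sqrt7$, and Eq.~(\ref{Omega}) gives $M^2<2/3$. This proves the first half of (iii).

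For $b\le1/2$ we can say more. At $\eta=1/5$ we would have $\tau=1/2$, $\delta\le1/10$, and $w\ge\Omega\ge\frac58\times\frac{0.99}{1.1}=\frac9{16}$, so that $y^2\ge17/81$. The left side of Eq.~(\ref{sandwich}) would exceed $0.063+0.032$, while the right side is at most $13/160<0.082$. The same argument applies at $z_*$ by continuity. The front therefore satisfies
\begin{equation}
\eta<1/5,\qquad 0<\delta<1/10\qquad(b\le1/2).
\label{front}
\end{equation}

We turn to the first critical point. Given a laminar flow, let $z_0$ be the infimum of the points above which $g\ge0$. By (R4), $z_0>z_b$, and monotonicity gives $w\ge b$ and $\delta>0$ at $z_0$. By (R1), $z_0$ is sonic, so $w=\Omega$ and $G=0$ there. By (R2), $\eta\le1/4$. Thus, at $z_0$,
\begin{equation}
\tau\le\frac1{\sqrt3},\qquad b\le\Omega\le\frac{\tau(1+\tau^2)}{1+2\tau\delta},\qquad b=(1-2\eta)\Omega+2\delta\le\tau(1-\tau^2)+2\delta .
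\label{necessary}
\end{equation}
If $\delta\ge0.14$, the first bound on $b$ gives $b<0.663$. If $\delta\le0.14$, the second gives $b<0.665$. No laminar flow exists for $b\ge2/3$.

Suppose in addition that $w>0$ everywhere. The first part of the proof of (R2) gives intervals with $\Phi<0$ and $g<0$ arbitrarily close to $z_0$ on its downstream side. Extend one of them maximally with $\Phi<0$. If it ended downstream at a sonic point, (R3) would apply there. Monotonicity, (R1), and (R2) would then keep $g\ge0$ down to $z_b$, contradicting (R4). Hence $\Phi<0$ on all of $(z_b,z_0)$, and $g<0$ there by (R1) and (R4). In this region $w$ decreases downstream, while $P$ increases because
\begin{equation}
\Big(\ln\frac{\rho_1}{\rho_2}\Big)'=\frac{1+a_1/2}{s_1}-\frac{1+a_2/2}{s_2}>0 .
\label{Pmono}
\end{equation}
The inequality $s_1>0$ is equivalent to $M^2<w/(1+P)$, and upstream of $z_0$ we have $M\le M(z_0)$. So $M^2<w(z_0)/[1+P(z_0)]$ everywhere. At $z_0$, Eq.~(\ref{necessary}) gives $\delta\le\eta\Omega\le\tau^3$, and then $P\ge0.647\,\tau$ by Eq.~(\ref{Omega}). Therefore
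\[
M^2<\frac{\tau(1+\tau^2)}{1+0.647\,\tau}<0.561<\frac9{16},
\]
which proves (ii).

To construct a laminar flow for $b\le1/2$, we continue the precursor through its front and shoot for the free boundary. Passing through a sonic node with a weak discontinuity is familiar from similarity flows of a single gas; see, e.g., Ref.~\cite{Jang25}. Set $Y=AG$ and use a parameter $\lambda$ with $dz/d\lambda=\Phi$. Equation~(\ref{ode}) becomes a smooth vector field in $(z,\rho_1,w)$ that is linear in $\Phi$ and $Y$, and the front is an equilibrium. By Eq.~(\ref{node}),
\[
\frac{d\Phi}{d\lambda}=A\left[(1+3\eta)\Phi-\tfrac32\delta Y\right],\qquad
\frac{dY}{d\lambda}=A\left(\tfrac52-3\eta\right)Y+O(\Phi^2+Y^2).
\]
The eigenvalues are $0$, $A(1+3\eta)$, and $A(\frac52-3\eta)$, and the last two are positive. The front thus has a two-dimensional unstable manifold, on which $\Phi$ and $Y$ are local coordinates.

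On this manifold, take the segment $\Phi=-\epsilon$, $-2\le g\le0$, with $\epsilon$ small. By Eqs.~(\ref{slopes}) and (\ref{front}), $\Sigma\ge c$ and $a_2>-3/2$ on the segment, and $a_1>1/2$ at its end $g=-2$. Near the front, Eq.~(\ref{gp}) gives $g'<0$ at $g=0$ and $g'>0$ at $g=-2$. Every orbit through the segment therefore keeps $-2\le g\le0$ upstream and joins the precursor with bounded slopes. We follow each orbit downstream as long as $\rho_j$, $s_j$, and $w$ are positive and $\Phi<0$.

The set $\mathcal U=\{a_1>1/2,\ \Sigma>0\}$ cannot be left downstream. Inside it, $g<0$ by Eq.~(\ref{slopes}) and $\rho_1''<0$ by Eq.~(\ref{key}), so $a_1'<0$. On its boundary $\Sigma=0$ we have $\rho_1''=0$ and
\[
-\Sigma'=\frac{a_1(2+a_1)}{s_1}-\frac{1-a_1^2}{s_2}>0 .
\]
Call an orbit type I if $g$ becomes positive. Call it type II if it enters $\mathcal U$, or if it ends with $w$ crossing zero transversally at a regular point. Both types are open subsets of the segment, and each contains one of its ends. They are disjoint: a positive $g$ stays positive, which keeps $a_1<0$ and $w$ growing, whereas $g<0$ in $\mathcal U$. Since the segment is connected, some orbit is of neither type.

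Along this orbit, $g<0$. By Eq.~(\ref{key}), $\rho_1'$ grows downstream only where $\Sigma>0$. At such points $a_1\le1/2$, so $a_2>-3/2$, which means $\rho_2'>0$ and $\rho_1'<1$. Hence $\rho_1'<1$ throughout. It follows that $-2<a_2<a_1<1$ and $0<\rho_1'<1$. All slopes are bounded, and all fields have limits at the end $z_b$ of the orbit. Also $P>0$, by its value at the front and Eq.~(\ref{Pmono}).

Suppose that $\rho_1(z_b)>0$. Then one of $s_1$, $\Phi$, and $w$ vanishes at $z_b$, and we exclude them in turn. If $s_1\to0$, then $a_1\to-2$, so $a_2\to-2$ and $\rho_1'\to1$. But then $\Sigma<0$, so $\rho_1'$ decreases downstream and cannot approach 1 from below. The case $\Phi\to0$ is excluded by (R3). If only $w$ vanishes, then $\delta=-P<0$ and $G>0$ at $z_b$, so $g<0$ and the orbit is of type II. We conclude that $\rho_1(z_b)=0$. Since $\Phi<0$ implies $s_1^2<2\rho_1$, also $s_1(z_b)=0$. The flow is laminar, which completes the proof of (i).

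It remains to bound the second critical point from above. If the precursor has $\sup M<1$, it ends at a front with $\Phi=G=0$ and $w>b$. Put $\kappa=P+\delta$ and $U=M\sqrt{1-M^2}$. At the front, Eq.~(\ref{alg}) gives $\eta w=\kappa M^2$ and $\kappa(1-M^2)=U\sqrt{1-P^2}$. The same equation and $G=0$ then give
\[
w=U\sqrt{1-P^2}+2PM^2,\qquad b=3U\sqrt{1-P^2}-2P(1-M^2).
\]
The condition $w>b$ becomes $P>U/\sqrt{1+U^2}$. Therefore
\[
b^2<\frac{U^2(1+2M^2)^2}{1+U^2}=1-\frac{(1-2M^4)^2}{1+U^2}\le1 .
\]
For $b\ge1$ the precursor must have $\sup M=1$, which completes the proof of (iii).

This last conclusion holds in the harmonic trap without assuming self-similarity. Choose a point of the precursor with $M$ as close to 1 as desired. Its backward characteristic triangle is a compact subset of $x>0$, on which Eq.~(\ref{hydro}) is strictly hyperbolic. Rescale $(x,n_j)$ by $\epsilon^2$ and $(t,v_j)$ by $\epsilon$. The trap profile becomes $\Gamma(x-\epsilon^2x^2/2R)$, a small smooth perturbation of $\Gamma x$. On a compact domain of determinacy, a smooth solution of a strictly hyperbolic system depends continuously on the coefficients and is unique among Lipschitz solutions~\cite{LiYu85,Dafermos}. Hence, for $b\ge1$, every Lipschitz flow in the trap has $\sup M\ge1$ on every time interval $0<t<T$, however short.

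Breaking also comes before the instability in a box, where the relevant velocity has a closed form. In units with $c_2n/m=1$ and with $F=f/m$, Eq.~(\ref{hydro}) becomes
\[
\partial_tP=\partial_x[(1-P^2)M],\qquad \partial_tM=\partial_x[P(1-M^2)]+F .
\]
Ahead of the front launched by a wall, $P=0$ and $M=Ft$, and the front moves at $V=\sqrt{1-M^2}$. We apply the classical wavefront expansion~\cite{Whitham74} to a piecewise $C^2$ flow, with $Q=-\partial_xP$ just behind the front. Continuity gives $\partial_xM=VQ$, and $M=0$ at the wall gives $Q(0)=F$. Differentiating both equations in $x$ and combining them along the front yields $d(V^{1/2}Q)/dt=3MV^{1/2}Q^2$, so that
\[
Q=\frac{F}{V^{1/2}\,(2V^{3/2}-1)} .
\]
The slope diverges when the bulk counterflow is $\sqrt{1-2^{-4/3}}\,v_{c1}\approx0.777\,v_{c1}$. This ratio does not depend on the gradient, provided that the two fronts have not yet met. That requires a half-length above $0.69\,c_2n/f$.

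In the experiment of Ref.~\cite{Kim17}, $R\approx230~\mu$m, $\omega_x=2\pi\times2.7$~Hz, and the measured $\omega_s/\omega_x\approx0.19$. These values give $m\omega_s^2R/\mu_B\approx0.98$~mG/cm. Laminar edge flow is then first lost between 0.49 and 0.66~mG/cm, and the precursor first reaches $v_{c1}$ between 0.74 and 0.98~mG/cm. The observed onset of strong damping, at about 0.9~mG/cm, lies above the first window and inside the second. The quantum pressure smooths structures thinner than $\ell=(\hbar^2/2m^2\Gamma)^{1/3}\approx12~\mu$m. Ripples should therefore appear near the tip after a time of order $\sqrt{2\ell/\Gamma}\approx0.1$~s, and they were first seen there at about 0.15~s.

This comparison is indicative only. The time $0.1$~s is not far below $1/\omega_s\approx0.3$~s, so dispersion is significant in that sample and may hide a weak shock. Our one-dimensional model describes the tips of the cloud and omits the tangential flow along its flanks. Within the model, statements (i) and (ii) concern self-similar flows, which describe times $t\ll1/\omega_s$. We have not shown that the behavior changes only once within each window. Nor have we computed the dispersive shock that replaces the laminar flow, which may overtake part of the precursor.

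In conclusion, the critical gradient for spin superflow in the Thomas-Fermi limit is set at the edge of the condensate, on the scale $m\omega_s^2R/\mu_B$. Laminar flow is lost between $1/2$ and $2/3$ of this scale, with the counterflow still below $\frac34v_{c1}$, and the precursor reaches the modulation instability between $3/4$ and $1$. A long, narrow condensate with $\ell\ll R$ would be well suited to resolving the two critical points separately.

\end{document}
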